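\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{Pencils on curves in simple abelian surfaces:\\ a short proof of Moretti's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Moretti's theorem on the gonality and the loci $W^1_d(C)$ of a general curve in a linear system on an abelian surface. Pencils on the curve are lifted to the surface by a Fourier--Mukai argument and are counted there. The method also removes a positivity hypothesis from his result for simple abelian surfaces of higher Picard rank.
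\end{abstract}

\section{Introduction}

The purpose of this paper is to give a short proof of Moretti's theorem \cite{Mo} on the pencils carried by a general curve in a linear system on a complex abelian surface. As in \cite{Mo}, Green's conjecture for these curves follows.

The model is the theory of curves on $K3$ surfaces. Lazarsfeld \cite{La} studied a linear series on such a curve through a vector bundle on the surface, and Donagi and Morrison \cite{DM} used this bundle to show that pencils of small degree are contained in restrictions of line bundles. Aprodu \cite{Ap} deduced Green's conjecture from a linear growth condition on $\dim W^1_d(C)$. Aprodu and Farkas \cite{AF} applied this criterion on $K3$ surfaces by counting parameters for Lazarsfeld--Mukai bundles.

On a general abelian surface, the primitive linear system was studied by Paris with Fourier--Mukai transforms (unpublished, see the account in \cite{KLM}), by Knutsen, Lelli-Chiesa and Mongardi \cite{KLM} by degeneration, and by Bayer and Li \cite{BL} by wall-crossing. Moretti treated its multiples by adapting the count of \cite{AF}. The main obstacle is that a Lazarsfeld--Mukai bundle $E$ may now have $h^1(E)>0$; the same term enters the recent estimates of \cite{LR}. His result is the following.

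\begin{theorem}[{\cite[Theorem 1.1]{Mo}}]\label{main}
Let $(S,N)$ be a polarized abelian surface of type $(1,e)$, with $e\ge2$ and $\NS(S)=\mathbb ZN$. Let $C\in|mN|$ be general, of genus $g=m^2e+1$. For $m\le2$ the gonality of $C$ is maximal. For $m\ge3$ one has
\begin{align*}
\gon(C)&=2e(m-1)+2,\\
\dim W^1_d(C)&\le d-2e(m-1)-2\qquad\text{for } d\le g-2e(m-1),
\end{align*}
and $C$ has at least $N^2(N^2-1)/2$ minimal pencils.
\end{theorem}

Here and below, a set of negative dimension is empty.

\begin{corollary}[{\cite[Theorem 1.2]{Mo}}]\label{green}
For $(S,N)$ as above and every $m\ge1$, Green's conjecture holds for a general curve in $|mN|$.
\end{corollary}

We shall work in a more general setting. Let $S$ be a simple abelian surface, let $L$ be an ample line bundle, and put $g=L^2/2+1$. Among the decompositions
\[
L=M+N,\qquad h^0(M)\ge h^0(N)\ge2,
\]
choose one with $M\cdot N$ minimal, and put $k=M\cdot N+2$. We assume that there is such a decomposition and that $2k\le g+3$. The latter condition is equivalent to $(M-N)^2\ge0$. For $m\ge2$, Theorem \ref{main} concerns the case $M=(m-1)N$, $k=2e(m-1)+2$.

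\begin{theorem}\label{general}
In this setting the following hold.
\begin{enumerate}
\item[(i)] A general $C\in|L|$ has gonality $k$, has at least $\binom{N^2}{2}$ minimal pencils, and satisfies $\dim W^1_d(C)\le d-k$ for $d\le g-k+2$.
\item[(ii)] Every smooth $C\in|L|$ has $k-2\le\gon(C)\le k$. For $i=1,2$, the curves of gonality $k-i$ form a locus of codimension $i$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.5]{Mo}, where it is also assumed that $L-3N$ is nef or that $\NS(S)=\mathbb ZN$. The other linear systems were left open there.

\medskip
\noindent{\bf Plan of the paper.}
In Section 2 we show that every complete base point free pencil of degree at most $g-k+2$, on every smooth curve of $|L|$, is cut by a pencil on $S$. We then count pencils on $S$ instead of vector bundles. The number $h^1(E)$ plays no role in this count. Thus we need neither the case analysis and the spaces of extensions of \cite[Section 2]{Mo}, nor the study of punctual Hilbert schemes that occupies \cite[Section 4]{Mo}. In Section 3 we obtain the minimal pencils from the implicit function theorem, without computing any Petri map. These two sections prove Theorem \ref{main} for $m\ge2$. Section 4 proves the case $m=1$, which \cite{Mo} quotes from the literature, and Corollary \ref{green}. Section 5 completes the proof of Theorem \ref{general} and is not needed for Theorem \ref{main}.

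Several ideas are borrowed. Lifting pencils goes back to \cite{DM}. The Euler characteristic used in Proposition \ref{lift}, and the idea of twisting by $\Pic^0(S)$, appear in \cite[Section 2.1.2]{Mo}. The pencils of Section 3 are Moretti's, and so is the idea of starting from a curve through all the base points with prescribed tangents. Section 4 combines Lazarsfeld's simplicity argument \cite{La} with iterated extensions by $\OO_S$, which are used in \cite[Appendix]{KLM} and in \cite{BL}.

Apart from classical facts on curves \cite{ACGH}, the proof of Theorem \ref{main} quotes three general results, each stated where it is used. They are Mukai's formula for the invariants of a Fourier--Mukai transform, the dimension bound for equigeneric families, and Reider's theorem.

\section{The dimension of the space of pencils}

We keep the setting of Theorem \ref{general} and write line bundles additively. As $S$ is simple, every nonzero effective divisor $H$ is ample, so $h^0(H)=H^2/2$ and $h^1(H)=h^2(H)=0$. We write $\{H\}$ for the family of all curves numerically equivalent to $H$. It is a union of linear systems parametrized by a surface, and translations permute these systems transitively. In particular $\dim\{L\}=g$, and we may replace $L$ by any numerically equivalent line bundle.

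Let $\WW_d$ be the space of pairs $(C,A)$, where $C\in\{L\}$ is smooth and $A$ is a base point free line bundle on $C$ with $\deg A=d$ and $h^0(A)=2$. This section is devoted to the following bound.

\begin{theorem}\label{bound}
Let $d\le g-k+2$. Then $\dim\WW_d\le g+d-k$, and $\WW_d$ is empty if $d<k-2$.
\end{theorem}

\subsection{Lifting a pencil to the surface}

Let $G$ be a coherent sheaf on $S$ with $H^0(G\otimes\eta)=H^2(G\otimes\eta)=0$ for all $\eta\in\Pic^0(S)$. The spaces $H^1(G\otimes\eta)$ are then the fibres of a vector bundle $\widehat G$ on $\Pic^0(S)$. Mukai's formula \cite[\S1]{Mu}, an instance of Grothendieck--Riemann--Roch, gives
\begin{equation}\label{mukai}
\rk\widehat G=-\chi(G),\qquad c_1(\widehat G)^2=c_1(G)^2,\qquad \chi(\widehat G)=-\rk G.
\end{equation}

\begin{proposition}\label{lift}
Let $(C,A)\in\WW_d$ with $d\le g-k+2$. Then $H|_C-A$ is effective for some line bundle $H$ numerically equivalent to $M$ or to $N$.
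\end{proposition}

\begin{proof}
We may assume $C\in|L|$, so that $\omega_C=L|_C$. Define a sheaf $G$ of rank two by
\[
0\to G\to H^0(A)\otimes N\to A+N|_C\to0 .
\]
Then $c_1(G)=N-M$ and
\[
\chi(G)=N^2-(d+N\cdot L+1-g)=g-k+1-d\ge-1 .
\]
Twist the sequence by $\eta\in\Pic^0(S)$. Since $H^0(N+\eta)$ restricts injectively to $C$, the base point free pencil trick and Serre duality give, respectively,
\[
H^0(G\otimes\eta)\subset H^0\big((N+\eta)|_C-A\big),\qquad
H^2(G\otimes\eta)^\vee\simeq H^0\big((M-\eta)|_C-A\big).
\]
If the proposition fails, these groups vanish for every $\eta$. By \eqref{mukai}, $\widehat G$ is then either zero or a line bundle with $c_1(\widehat G)^2=(M-N)^2\ge0$. In both cases $\chi(\widehat G)\ge0$, whereas \eqref{mukai} gives $\chi(\widehat G)=-2$.
\end{proof}

A \emph{lift} of $(C,A)$ is a pencil $P\subset|H|$ on $S$ such that $h^0(L-H)\ge2$, the general member of $P$ is integral, and $P$ cuts on $C$ the series $B+|A|$ for some effective divisor $B$. For any lift, the definition of $k$ gives
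\begin{equation}\label{degB}
\deg B=H\cdot L-d\ge H^2+k-2-d .
\end{equation}

\begin{lemma}\label{alllifts}
Let $(C,A)\in\WW_d$ with $d\le g-k+2$. There is a line bundle $H$ such that the linear system of $H|_C-A$ is not empty and each of its members $B$ comes from a lift $P\subset|H|$.
\end{lemma}

\begin{proof}
By Proposition \ref{lift} there are line bundles $H$ with $h^0(L-H)\ge2$ and $H|_C-A$ effective. Choose one with $H\cdot L$ minimal. As $L-H$ is ample, $H^0(H)\to H^0(H|_C)$ is an isomorphism. So for each $B$ the series $B+|A|$ is cut by a pencil $P\subset|H|$. If $P$ had a fixed component $R$, then $R|_C\le B$, and $H-R$ would contradict minimality.

Resolve the base points of $P$, and let $\widetilde S\to\Gamma\to\PP^1$ be the Stein factorization of the resulting morphism. There are base points because $H^2>0$, and the last exceptional curve dominates $\Gamma$. Hence $\Gamma\simeq\PP^1$. If $\Gamma\to\PP^1$ has degree $n$, then $A$ is the pullback of $\OO_\Gamma(n)$, so $2=h^0(A)\ge n+1$. Thus $n=1$, and the general member of $P$ is integral.
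\end{proof}

\subsection{Counting the lifts}

A family of integral curves of geometric genus $p$ on an abelian surface has dimension at most $p$; see \cite[Section 4]{DS}. (At a general member, the tangent space of the family injects into the sections of the normal sheaf of the normalization modulo torsion, which is a subsheaf of the canonical bundle.)

\begin{lemma}\label{pencils}
The pencils in $\{H\}$ whose general member is integral of geometric genus $p$ form a family of dimension at most $2p-4$.
\end{lemma}

\begin{proof}
By translation, the integral curves of geometric genus $p$ in each linear system of $\{H\}$ depend on at most $p-2$ parameters. Linearly equivalent pairs of such curves therefore depend on at most $2+2(p-2)$ parameters. Each pencil is spanned by a two-dimensional family of pairs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Consider the triples $(C,A,P)$ with $(C,A)\in\WW_d$ and $P\subset|H|$ a lift. Divide them into countably many families $\XX$ by fixing the numerical class of $H$, the number $r=\dim|B|$, and the geometric genus $p$ of the general member of $P$. By Lemma \ref{alllifts}, each point of $\WW_d$ has a fibre of dimension at least $r$ in one of these families. So it is enough to prove
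\begin{equation}\label{goal}
\dim\XX\le g+d-k+r .
\end{equation}

Fix $P$ and resolve it by blowing up its base points, infinitely near ones included. Let $\mu_i\ge1$ be their multiplicities, and let $\Delta_i\subset\widetilde S$ be the total transforms of the exceptional curves. The general fibre of $\widetilde S\to\PP^1$ has square zero and genus $p$, so
\[
\sum\mu_i^2=H^2,\qquad \sum\mu_i=2p-2 .
\]
Let $(C,A,P)\in\XX$, and identify $C$ with its strict transform in $\widetilde S$. As $C$ is smooth, each $\Delta_i|_C$ is an effective divisor of degree $0$ or $1$. We have $B=\sum\mu_i\Delta_i|_C$. By adjunction, the normal bundle of $C$ in $\widetilde S$ is $\omega_C-B'$, where $B'=\sum\Delta_i|_C$. The divisor $B-B'$ is effective, and
\[
\deg(B-B')\le\sum(\mu_i-1)\le\sum\mu_i(\mu_i-1)=H^2-2p+2 .
\]
By Riemann--Roch, $h^0(\omega_C-B)=g+r-\deg B$. Using \eqref{degB} we get
\begin{align*}
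h^0(\omega_C-B')&\le g+r-\deg B+H^2-2p+2\\
&\le g+d-k+r-(2p-4).
\end{align*}
This bounds the tangent space to the Hilbert scheme of $\widetilde S$ at $C$. Since $C$ and $P$ determine $A$, it bounds the dimension of the fibre of $\XX$ over $P$. Lemma \ref{pencils} now gives \eqref{goal}.

Finally, $\deg B\le\sum\mu_i\le H^2$, so \eqref{degB} forces $d\ge k-2$.
\end{proof}

\begin{corollary}\label{growth}
For general $C\in|L|$ one has $\dim W^1_d(C)\le d-k$ for all $d\le g-k+2$. In particular $\gon(C)\ge k$.
\end{corollary}

\begin{proof}
A general point of a component of $W^1_d(C)$ has exactly two sections \cite[Lemma IV.3.5]{ACGH}. It is therefore the sum of a line bundle $A$ with $(C,A)\in\WW_{d'}$ and of $d-d'$ base points, for some $d'\le d$. By Theorem \ref{bound}, $A$ depends on at most $d'-k$ parameters. For the last assertion take $d=k-1$, which is allowed because $2k\le g+3$.
\end{proof}

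For $m=2$ we have $k=(g+3)/2$, so this already proves Theorem \ref{main} in that case.

\section{Existence of minimal pencils and the gonality}

Put $N^2=2e$. If a smooth curve of $|L|$ passes through $2e-2$ base points of a pencil in $\{N\}$, it inherits a pencil of degree $N\cdot L-(2e-2)=k$. Our aim is to show that a general curve does so in at least $\binom{2e}{2}$ ways.

\subsection{The base points of a general pencil}

On an abelian surface without elliptic curves, Reider's theorem \cite{Re} says that $|N|$ is base point free for $e\ge3$ and very ample for $e\ge5$. For $e=2$ there is no fixed component, since removing one would lower $h^0$. The base scheme then has length four and is preserved by the four translations that preserve $N$, so it consists of four reduced points. In all cases, two general sections $s_0,s_1\in H^0(N)$ define smooth curves $D_0,D_1$ of genus $e+1$, meeting transversally in a set $Z$ of $2e$ points. Note that $Z$ is a canonical divisor on $D_0$.

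The next lemma is well known; we include the argument.

\begin{lemma}\label{hyp}
A general $D\in|N|$ is not hyperelliptic.
\end{lemma}

\begin{proof}
Let $D\in|N|$ be smooth and hyperelliptic. Maps $\PP^1\to S$ are constant, so the involution of $D$ has the form $x\mapsto a-x$. This involution of $S$ preserves $N$, which leaves finitely many possibilities for $a$. The $2e+4$ Weierstrass points of $D$ satisfy $2x=a$, so they lie in a finite set depending only on $N$. But a general member of $|N|$ meets this set only in base points, of which there are at most four.
\end{proof}

\begin{lemma}\label{split}
Every subset $B\subset Z$ of $2e-2$ points has a partition $B=B_0\sqcup B_1$ into sets of $e$ and $e-2$ points such that
\[
H^0(\omega_{D_0}-B_0)=\langle s_1|_{D_0}\rangle,\qquad H^0(N\otimes\II_{B_1})=\langle s_0,s_1\rangle .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{hyp}, $h^0(\omega_{D_0}-B)=h^0(D_0,Z-B)=1$. So $B$ imposes $e$ conditions on $|\omega_{D_0}|$, and we choose $e$ points $B_0\subset B$ that impose them all. We need the remaining $e-2$ points $B_1$ to impose independent conditions on $|N|$. This is clear for $e\le3$. For $e\ge5$, the set $Z$ is a general hyperplane section of $D_0\subset\PP^{e-2}$, so any $e-2$ of its points are independent by the general position theorem \cite[Chapter III, \S1]{ACGH}.

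For $e=4$, the image of the finite map $S\to\PP^3$ is not a quadric. Otherwise its lines would give $N=N_1+N_2$ with $h^0(N_i)\ge2$, and then $N^2>8$. Hence the map has degree at most two. If the two points of $B_1$ have the same image, exchange one of them with a point of $B_0$ in such a way that $B_0$ stays independent for $|\omega_{D_0}|$. The exchange lemma of linear algebra allows this, because $|\omega_{D_0}|$ has no base points. The two points of $B_1$ now have distinct images.
\end{proof}

Let $\GG$ be the space of all pencils in $\{N\}$. It is a Grassmann bundle over a surface, smooth of dimension $2e-2$. Let $P_0=\langle s_0,s_1\rangle$. For $P$ in a small analytic neighbourhood of $P_0$, the general member of $P$ is smooth, and each $z\in Z$ moves to a base point $z(P)$ that depends holomorphically on $P$. For $v\in T_{P_0}\GG$, let $v_z\in T_zS$ be the derivative of $z(P)$ along $v$.

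\begin{lemma}\label{rigid}
Let $B=B_0\sqcup B_1$ be as in Lemma \ref{split}. Suppose that $v_z$ is tangent to $D_0$ for all $z\in B_0$ and to $D_1$ for all $z\in B_1$. Then $v=0$.
\end{lemma}

\begin{proof}
Lift $v$ to a first order deformation of $(N,s_0,s_1)$. The induced deformation of $D_0$ is a section $\sigma$ of its normal bundle $\omega_{D_0}$, and $\sigma(z)=-ds_0(v_z)$ for $z\in Z$. So $\sigma$ vanishes on $B_0$, and it is a multiple of $s_1$. After a first order change of basis of the pencil we may assume $\sigma=0$.

Then $D_0$ does not move, and neither does $N=\OO_S(D_0)$. The deformed pencil is therefore $\langle s_0,s_1+\varepsilon s\rangle$ with $s\in H^0(N)$. For $z\in B_1$ we have $s(z)=-ds_1(v_z)=0$. Hence $s\in\langle s_0,s_1\rangle$, that is, $v=0$.
\end{proof}

\subsection{Deforming a curve through the base points}

Put $\Lambda=s_0H^0(M)+s_1H^0(M)\subset H^0(L\otimes\II_Z)$. For $c\in\Lambda$ and a subset $B\subset Z$ of $2e-2$ points, consider the equations
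\begin{equation}\label{system}
c(z(P))=0\qquad(z\in B)
\end{equation}
in the unknown $P\in\GG$. There are $\dim\GG$ of them, and $P_0$ is a solution. Their Jacobian at $P_0$ is the linear map
\[
J_B(c)\colon v\mapsto\big(dc(v_z)\big)_{z\in B}.
\]

\begin{proposition}\label{jac}
Let $M$ be general in its numerical class, and let $c\in\Lambda$ be general. Then $J_B(c)$ is invertible for every $B$.
\end{proposition}

We prove this here when $L-3N=M-2N$ is nef, which covers $m\ge3$ in Theorem \ref{main}. The other cases are treated in Section 5.

\begin{proof}
Invertibility is an open condition, so it suffices to find one $c$ for each $B$. We have $H^1(M-N)=0$, and $H^2(M-2N)=0$ because $M-2N$ is nef and nontrivial. The Koszul complex
\[
0\to M-2N\to(M-N)^{\oplus2}\to M\otimes\II_Z\to0
\]
gives $H^1(M\otimes\II_Z)=0$. So sections of $M$ take arbitrary values on $Z$. Choose $t_0,t_1\in H^0(M)$ such that $t_i$ vanishes on $B_{1-i}$ and at no point of $B_i$, and let $c=t_0s_0+t_1s_1$. At each point of $B_i$, the differential $dc$ is a nonzero multiple of $ds_i$. By Lemma \ref{rigid}, $J_B(c)$ is injective.
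\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(i)]
Take $M$ and $c$ as in Proposition \ref{jac}. By the implicit function theorem, for each $B$ and each $c'\in H^0(L)$ near $c$, the equations \eqref{system} for $c'$ have a solution $P_B(c')$ near $P_0$, holomorphic in $c'$. When the curve $C'=\{c'=0\}$ is smooth, $P_B(c')$ induces a $g^1_k$ on it. These curves are Zariski dense in $|L|$. Together with Corollary \ref{growth}, this proves everything except the number of minimal pencils.

For that, it suffices to show that the $\binom{2e}{2}$ series just constructed are distinct when $\gon(C')=k$. In that case they are complete and base point free. So the points $z(P_B)$ with $z\in B$ are the only base points of $P_B=P_B(c')$ on $C'$, and the pencils $P_B$ are distinct. If two of them induced the same $g^1_k$, a general divisor of this series would lie on two distinct irreducible curves of $\{N\}$. This is impossible, since $k=M\cdot N+2>N^2$. (Here $M\cdot N\ge N^2$ by the Hodge index theorem.)
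\end{proof}

Theorem \ref{main} is now proved for all $m\ge2$.

\begin{proof}[Proof of Theorem \ref{general}(ii)]
The upper bound on the gonality follows from (i) by specialization. Theorem \ref{bound} gives the lower bound, and it shows that the locus of gonality $k-j$ has codimension at least $j$.

The base scheme of $\Lambda$ is the disjoint union of $Z$ and the base scheme of $|M|$. It is finite and reduced, so the curve $\{c=0\}$ is smooth by Bertini's theorem. Fix $B$. The two points $z\in Z\setminus B$ give two equations $c'(z(P_B(c')))=0$ in $c'$, both satisfied by $c$. Imposing $i$ of them, we obtain a locus of codimension at most $i$ consisting of smooth curves of gonality at most $k-i$. The claim follows.
\end{proof}

\begin{rmk}
It is conjectured in \cite[Section 3]{Mo} that the number of minimal pencils in Theorem \ref{main} is exactly $\binom{2e}{2}$. This fails for $e=2$ and $m\ge3$. Let $\tau$ be one of the three nonzero translations preserving $N$. The variety $\{(x,C)\in S\times|L|: x,x+\tau\in C\}$ is a projective bundle over $S$. By generic smoothness, a general $C$ meets $C+\tau$ transversally, in $4m^2$ points. As $\tau$ varies we get $6m^2$ pairs $\{x,x+\tau\}$ on $C$, each contained in the base locus of a translate of $|N|$. By the argument above they give $6m^2$ distinct minimal pencils.
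\end{rmk}

\section{The primitive linear system and Green's conjecture}

It remains to treat $m=1$. Let $\NS(S)=\mathbb ZN$, $L=N$ and $g=e+1\ge3$, and define $\WW_d$ as in Section 2.

\begin{proposition}\label{primitive}
If $d\le g-2$, then $\dim\WW_d\le2d-2$.
\end{proposition}

For $(C,A)\in\WW_d$, put $Q=\omega_C-A$. The Lazarsfeld--Mukai bundle $E$ is the dual of the kernel of $H^0(A)\otimes\OO_S\to A$. It sits in an exact sequence
\[
0\to H^0(A)^\vee\otimes\OO_S\to E\to Q\to0,
\]
and it satisfies $c_1(E)=N$, $\chi(E)=g-1-d$ and $\Hom(E,\OO_S)=0$.

\begin{lemma}\label{hom}
If $d\le g-2$, then $\Hom(E,Q)=\mathbb C$.
\end{lemma}

\begin{proof}
Consider the vector bundles $F$ with $\Hom(F,\OO_S)=0$ that surject onto $E$ with kernel an iterated extension of copies of $\OO_S$. The bundle $E$ is one of them. For each such $F$, the kernel $U$ of $F\to Q$ is also an iterated extension of copies of $\OO_S$.

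We claim that every nonzero torsion free quotient $T$ of $F$ has $c_1(T)=aN$ with $a>0$. Take a counterexample of minimal rank. As $Q$ is torsion, $U\to T$ is nonzero, so there is a nonzero map $\OO_S\to T$. Its cokernel modulo torsion has smaller rank and nonpositive $c_1$, so it vanishes. Thus $T^{\vee\vee}$ is a line bundle with a section and with $c_1\le0$. Hence it is trivial, contradicting $\Hom(F,\OO_S)=0$.

It follows that $F$ is simple. Otherwise, subtracting an eigenvalue, we find a nonzero endomorphism with zero determinant. The claim applies to its image and to its cokernel modulo torsion, which is incompatible with $c_1(F)=N$. Riemann--Roch and Serre duality now give
\[
2\ge\chi(F^\vee\otimes F)=2(g-1-d)\rk F-N^2 .
\]
So we can choose $F$ of maximal rank. Then $\Ext^1(F,\OO_S)=0$, because a nonsplit extension of $F$ by $\OO_S$ would again have no nonzero map to $\OO_S$. Therefore $\Ext^1(F,U)=0$, and $\Hom(F,F)=\mathbb C$ surjects onto $\Hom(F,Q)\supset\Hom(E,Q)\ne0$.
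\end{proof}

\begin{proof}[Proof of Proposition \ref{primitive}]
Choose a basis of $H^0(A)$. The map $\OO_S^{\oplus2}\to E$ defines a section of $E\boxtimes\OO_{\PP^1}(1)$ on $S\times\PP^1$. In suitable local frames the map is $\mathrm{diag}(1,c)$, with $c$ an equation of $C$, and its kernel along $C$ is $A^\vee$. So the zero scheme of the section is the graph of the morphism $C\to\PP^1$ given by $A$. The normal bundle of the graph is therefore $E|_C\otimes A$. By Riemann--Roch, Serre duality and Lemma \ref{hom},
\[
h^0(E|_C\otimes A)=2d+\dim\Hom(E,Q)=2d+1 .
\]
This bounds the dimension of the family of all such graphs, which is $\dim\WW_d+3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $m=1$]
Let $d$ be the gonality of a general curve in $|N|$, so that $\dim\WW_d\ge g$. By Lemma \ref{hyp}, $d\ge3$. If $d$ is not maximal, then $2d\le g+1$, and hence $d\le g-2$. Proposition \ref{primitive} gives $\dim\WW_d\le g-1$, a contradiction.
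\end{proof}

\begin{proof}[Proof of Corollary \ref{green}]
Green's conjecture is known for a curve $C$ of genus $g$ and gonality $k\ge3$ in each of the following cases:
\begin{itemize}
\item $2k=g+3$, by \cite{HR} and \cite{Vo};
\item $2k\le g+2$ and $\dim W^1_d(C)\le d-k$ for $k\le d\le g-k+2$, by \cite[Theorem 2]{Ap}.
\end{itemize}
By Theorem \ref{main}, only the case where $m=1$ and $g$ is even remains. There $k=g/2+1$, and we need $W^1_k(C)$ to be finite. This follows from Proposition \ref{primitive} if $g\ge6$, and it is classical for nonhyperelliptic curves of genus $4$.
\end{proof}

\section{On the remaining linear systems}

Here we prove Proposition \ref{jac} without assuming that $L-3N$ is nef, which completes the proof of Theorem \ref{general}. We return to the notation of Section 3, fix $B=B_0\sqcup B_1$ as in Lemma \ref{split}, and write $D=D_0$.

\begin{lemma}\label{twist}
For general $\eta\in\Pic^0(S)$, some section of $N+\eta$ vanishes on $B_1$ and at no point of $B_0$.
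\end{lemma}

\begin{proof}
Fix $z\in B_0$ and put $Y=B_1+z$, a divisor of degree $e-1$ on $D$. It suffices to show that $Y$ imposes independent conditions on $|N+\eta|$. For nontrivial $\eta$ we have $H^0(N+\eta)=H^0(\omega_D+\eta|_D)$. So it is enough that $Y-\eta|_D$ be noneffective for general $\eta$.

We first check that $h^0(Y)=1$. As $D$ is not hyperelliptic, Martens' theorem \cite[Theorem IV.5.1]{ACGH} shows that the effective divisors of degree $e-1$ with $h^0\ge2$ form a family of dimension at most $e-3$. The same bound holds for the family $\Sigma$ of their subdivisors of degree $e-2$. If such a subdivisor imposes independent conditions on $|N|$, it lies in only one member of the series cut by $|N|$ on $D$. This series has dimension $e-2$ and $Z$ is a general member, so $B_1\notin\Sigma$.

Therefore $W_{e-1}(D)$ is smooth at $Y$, with two-dimensional conormal space $H^0(\omega_D-Y)$. Suppose that $Y-\eta|_D$ is effective for all $\eta$. Then this space annihilates the image of $H^1(\OO_S)\to H^1(\OO_D)$. By Serre duality it lies in the kernel of the second map of the exact sequence
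\[
H^0(N)\to H^0(\omega_D)\to H^1(\OO_S).
\]
So it lifts to $H^0(N)$. Counting $s_0$ as well, we get $h^0(N\otimes\II_{B_1})\ge3$, contrary to Lemma \ref{split}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{jac} in general]
We have $(M-N)^2\ge0$ and $(M-N)\cdot L=M^2-N^2\ge0$. As $S$ is simple, $M-N$ is ample or numerically trivial. So we can write $M=N+\eta+R$, where $\eta$ is general and $R$ is an effective divisor, possibly zero, disjoint from $Z$. By Lemma \ref{twist}, some $t_0\in H^0(M)$ vanishes on $B_1$ and at no point of $B_0$. A general $t_1\in H^0(M)$ vanishes at no point of $Z$.

For $\lambda\neq0$, let $c=t_0s_0+\lambda t_1s_1$. On $B_1$, the kernel of $dc$ is the tangent line of $D_1$. On $B_0$, it tends to the tangent line of $D_0$ as $\lambda\to0$. Injectivity of $J_B(c)$ is an open condition on these lines, and it holds in the limit by Lemma \ref{rigid}. Hence $J_B(c)$ is invertible for small $\lambda\ne0$.
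\end{proof}

\end{document}
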